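\documentclass[10pt]{article}
\usepackage[a4paper,textwidth=15.75cm,textheight=23.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EC}{\mathbf{E}C_2}
\newcommand{\BC}{\mathbf{B}C_2}
\newcommand{\ECt}{\widetilde{\mathbf{E}}C_2}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\HB}{H^{\star,\star}_{C_2}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
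\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Bredon motivic cohomology of an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $C_2$-equivariant Bredon motivic cohomology ring, with $\Z/2$-coefficients, of every field of characteristic different from $2$. It is a square-zero extension of the sections of the line bundles on a blow-up of the projective line over $H^{*,*}(k,\Z/2)$ by their first cohomology. We give a formula for every group in terms of Milnor K-theory, and a formula for all products in terms of Galois cohomology. The extension splits for fields of odd characteristic, for local and global fields and for real Pythagorean fields, but not for $\Q(t)$.

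This extends the computations of Heller--Voineagu--{\O}stv{\ae}r over $\C$ and of Deng--Voineagu over $\R$.

\medskip\noindent\textbf{Mathematics Subject Classification.} Primary: 14F42, 55P91. Secondary: 12G05, 19D45.
\end{abstract}

\tableofcontents

\section{Introduction}

Computations in a cohomology theory start from its coefficient ring. For mod $2$ motivic cohomology this ring is known over every field $k$ of characteristic different from $2$. By Voevodsky's theorem \cite{Voe2},
\[
H^{*,*}(k)=\K[\tau],\qquad \K=K^M_*(k)/2,
\]
with $\K_i$ in bidegree $(i,i)$ and $\tau$ in bidegree $(0,1)$. Bredon motivic cohomology is the $C_2$-equivariant refinement constructed by Heller, Voineagu and {\O}stv{\ae}r \cite{HOV}, \cite{HOV1}. The problem of finding its coefficient ring $\HB(k)$ over an arbitrary field is raised in \cite{HOV1}, \cite{HOV2} and \cite{DV1}, in connection with the equivariant motivic Steenrod algebra.

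Voineagu \cite{Voi} computed the groups in several families of degrees. The whole ring was found for algebraically closed fields of characteristic zero in \cite{HOV2}. For real closed fields, Deng and Voineagu \cite{DV1} computed the groups and embedded the ring in the $RO(C_2\times C_2)$-graded Bredon cohomology of a point. In \cite{DV2} they described this subring by generators and relations, and showed that its nilpotent elements have zero products. These computations of the ring rest on Betti realization, which for a subfield of $\R$ is injective only if the field is Euclidean (Corollary \ref{euclid}).

In this paper we solve the problem for all fields of characteristic different from $2$. The proofs use no realization functor to topological spaces. We first fix the indexing and introduce the scheme in terms of which the answer is given.

\subsection{Bredon motivic cohomology}

Let $\sigma$ be the sign representation and $W=\mathbb{A}(\sigma)\setminus\{0\}$. The spheres $S^\sigma$ and $T^\sigma$ are the cofibers of $C_{2+}\to S^0$ and $W_+\to S^0$, and
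\[
S^{a+p\sigma,b+q\sigma}=S^{a,b}\wedge S^{(p-2q)\sigma}\wedge T^{q\sigma}.
\]
For a smooth $C_2$-scheme $Z$, the group $H^{a+p\sigma,b+q\sigma}_{C_2}(Z)$ consists of the stable maps from $Z_+$ to $S^{a+p\sigma,b+q\sigma}\wedge M\underline{\Z/2}$.

Besides $\tau$ and $\rho=\{-1\}\in\K_1$, the ring $\HB(k)$ contains classes
\[
|x|=(\sigma,0),\qquad |y|=(\sigma-1,0),\qquad |x_3|=(\sigma,\sigma),\qquad |\kappa|=(2\sigma-2,\sigma-1).
\]
The class $x$ is the map $S^0\to S^\sigma$, and $x_3\colon S^\sigma\to T^\sigma$ is induced by $C_2=\{\pm1\}\subset W$. The other two are defined in Section \ref{sec:borel}. In \cite{DV1} these four classes are called $x_1,y_1,x_3,\kappa_2$.

\subsection{A blow-up of the projective line}

Put $H=H^{*,*}(k)$, $w=\tau x+\rho y$ and
\[
P=H[x,y,x_3,\kappa]/(y^2x_3-\kappa w).
\]
In the grading by $(p,q)$, the variables have degrees $(1,0)$, $(1,0)$, $(1,1)$, $(2,1)$. They are the homogeneous coordinates of a Hirzebruch surface over $\Spec H$, on which $(x,y)\neq(0,0)$ and $(x_3,\kappa)\ne(0,0)$. Let $X$ be the closed subscheme $y^2x_3=\kappa w$ of this surface, and let $\cO(p,q)$ be the line bundle of homogeneous functions of degree $(p,q)$. Equivalently,
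\[
X=\text{the blow-up of }\mathbb{P}^1_{H}=\operatorname{Proj}H[x,y]\text{ along the ideal }(y^2,\ \tau x+\rho y),
\]
and $\cO(p,q)=\cO(p)\otimes\mathcal{I}^{q}$, where $\mathcal I$ is the ideal of the exceptional divisor. Set
\[
\cH^i=\bigoplus_{p,q\in\Z}H^i(X,\cO(p,q)),\qquad i=0,1.
\]
Both inherit the four gradings of $P$. The ring $\cH^0$ and its module $\cH^1$ depend only on the pair $(\K,\rho)$. Proposition \ref{cech} writes them out in terms of polynomials in one variable over $\K$.

\subsection{Our results}

Throughout, $k$ is a field of characteristic different from $2$.

\begin{theorem}\label{main}
There is an exact sequence, natural in $k$,
\begin{equation}\label{ext}
0\longrightarrow \cH^1[-1]\longrightarrow \HB(k)\longrightarrow \cH^0\longrightarrow 0,
\end{equation}
where $[-1]$ raises the index $a$ by one. The surjection is a map of $P$-algebras. Its kernel has square zero, and $\cH^0$ acts on it by the product in coherent cohomology.
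\end{theorem}

The same statement holds for smooth schemes with trivial action (Theorem \ref{mainY}).

To list the groups, define permutations $\pi_{R,S}$ of $\{0,\dots,R-1\}$, for $R,S\geq0$, as follows. For $R=0$ there is nothing to define. Otherwise let
\begin{equation}\label{rec}
\begin{aligned}
&\pi_{R,S}(j)=\begin{cases}S+j,& j<R-S,\\ \pi_{S,R}(j-R+S),& j\geq R-S,\end{cases}&&\text{if }S<R,\\
&\pi_{R,S}=\pi_{R,\,2^\nu-S}^{-1},\quad\text{with $\nu\geq 0$ minimal such that }2^\nu\geq S,&&\text{if }R\leq S.
\end{aligned}
\end{equation}
The recursion terminates, because the second rule decreases $R+S$. To a degree $(a+p\sigma,b+q\sigma)$ we attach the integers
\begin{equation}\label{indices}
n=b+q,\qquad r=n-a-p,\qquad s=a-b+q,\qquad d=n-a.
\end{equation}
They determine the degree, since $p=d-r$ and $2q=s+d$. Write $\cH^i(r,s,d)$ for the part of $\cH^i$ with given $r,s,d$. It is a $\K$-module graded by $n$.

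\begin{theorem}\label{groups}
For all $a,p,b,q\in\Z$,
\[
H^{a+p\sigma,b+q\sigma}_{C_2}(k)\simeq \cH^0(r,s,d)_n\oplus\cH^1(r+1,s-1,d+1)_n .
\]
For any triple $(r,s,d)$ with $s+d$ even, put $R=\max(r,0)$, $S=\max(s,0)$, $m=\max(d-S+1,0)$, $\pi=\pi_{R,S}$ and $\lambda_j=S+j-\pi(j)$. Then
\begin{align*}
\cH^0(r,s,d)_n&\simeq\bigoplus_{0\leq j<\min(m,R)}\Ann(\rho^{\lambda_j})_{n-S-j}\ \oplus\bigoplus_{R\leq j<m}\K_{n-S-j},\\
\cH^1(r,s,d)_n&\simeq\bigoplus_{0\leq j<\min(m,R)}(\K/\rho^{\lambda_j})_{n-\pi(j)}\ \oplus\bigoplus_{m\leq j<R}\K_{n-\pi(j)}\ \oplus\bigoplus_{\max(s,d+1)\leq i<0}\K_{n-i}.
\end{align*}
\end{theorem}

The nonzero $\lambda_j$ are the block sizes of the tensor product of two unipotent Jordan blocks of sizes $R$ and $S$ in characteristic $2$. For example, $R=S=3$ gives $1,4,4$, and accordingly
\[
H^{b+2\sigma,b+4\sigma}_{C_2}(k)\simeq\Ann(\rho^4)_b\oplus(\K/\rho)_{b+2}\oplus(\K/\rho^4)_{b+3}\oplus(\K/\rho^4)_{b+4}.
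\]

Theorem \ref{main} gives the ring up to the class of a square-zero extension. The next theorem removes this ambiguity. Let $G$ be the absolute Galois group of $k$ and $\chi\colon G\to\Sigma_2$ its action on the square roots of $-1$. Let $\epsilon$ be the sign representation of $\Sigma_2$. Let $Q_1$ and $Q_2$ be the mod $2$ cellular chain complexes of the unit spheres $S(\sigma)$ and $S(\sigma\oplus\sigma\otimes\epsilon)$, the circle being cut into four arcs by the axes. The group $C_2\times G$ acts on them through $\chi$. Put
\[
E_i=\cone(Q_i\to\Z/2),\qquad F_{-1}E_i=0,\quad F_0E_i=\Z/2,\quad F_1E_i=E_i,
\]
and give $E(l,q)=E_1^{\otimes l}\otimes E_2^{\otimes q}$ the induced filtration. Here a negative power means a power of the dual complex. Reordering the factors and evaluating $E_i^\vee\otimes E_i\to\Z/2$, in any fixed way, gives filtered pairings
\begin{equation}\label{pairing}
E(l,q)\otimes E(l',q')\longrightarrow E(l+l',q+q').
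\end{equation}

\begin{theorem}\label{galois}
Put $l=p-2q$ and $j=b-a$. There are isomorphisms
\[
H^{a+p\sigma,b+q\sigma}_{C_2}(k)\simeq\im\Big(H^a\big(G,F_jE(l,q)^{C_2}\big)\longrightarrow H^a\big(G,F_{j+1}E(l,q)^{C_2}\big)\Big),
\]
compatible with restrictions and transfers. The product of two classes is obtained by lifting them to the left-hand hypercohomology groups and taking the cup product along \eqref{pairing}.
\end{theorem}

Thus the ring depends only on $(G,\chi)$. For many fields the answer is simpler. We say that \eqref{ext} \emph{splits} if the surjection has a section as a map of graded rings. In that case $\HB(k)$ is the trivial square-zero extension $\cH^0\oplus\cH^1[-1]$.

\begin{theorem}\label{split}
The extension \eqref{ext} splits in each of the following cases:
\begin{enumerate}[\upshape(1),nosep]
\item $\rho^2=0$;
\item $\K_3=0$;
\item $k$ is formally real and Pythagorean;
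\item $k$ is a number field.
\end{enumerate}
In particular, it splits for all fields of odd characteristic and all local and global fields. For $k=\Q(t)$ it does not split, even as a sequence of $\K$-modules.
\end{theorem}

Several ideas in the proofs come from elsewhere. The decomposition in Section \ref{sec:blowup} refines the motivic Tate square \cite{GH}. Covering by loci on which twisted cohomology classes become invertible is modelled on the work of Balmer and Gallauer on permutation modules \cite{BG}. Up to reindexing, the $\pi_{R,S}$ with $R\leq S$ are Norman's involutions \cite{GPX}, and recursions for the block sizes are classical \cite{Ren}. The first step of Section \ref{sec:galois} is a form of Deligne's d\'ecalage \cite{Del}, and the use of filtered Galois modules to describe Tate motives is due to Positselski \cite{Pos}. Integer coefficients are not treated here.

The paper is arranged as follows. Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:borel} computes enough of the cohomology of $\EC$ to identify the affine charts of $X$, and Section \ref{sec:blowup} glues the charts to prove Theorem \ref{main}. Theorems \ref{groups}, \ref{galois} and \ref{split} are proved in Sections \ref{sec:groups}, \ref{sec:galois} and \ref{sec:split}.

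\medskip\noindent\textbf{Notation.}
\begin{itemize}[label={$\cdot$},nosep]
\item All cohomology has $\Z/2$-coefficients. A star $\star$ is an $RO(C_2)$-grading and $*$ is an integer grading.
\item $\Ann(\rho^\lambda)$ is the annihilator of $\rho^\lambda$ in $\K$. Angle brackets denote spans over $\K$.
\item $\EC=\colim_i\,(\mathbb{A}(i\sigma)\setminus\{0\})$ and $\BC=\EC/C_2$. The cofiber of $\EC{}_+\to S^0$ is $\ECt$.
\item When the field varies we write $\K(k)$, $\cH^i_k$ and $A_k=\HB(k)$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

As in \cite{HOV1}, we assume that $k$ is perfect. Remark \ref{imperfect} removes this assumption.

Let $\cM$ be the symmetric monoidal stable $\infty$-category obtained from complexes of presheaves of $\Z/2$-modules with equivariant transfers by imposing equivariant Nisnevich descent and $\mathbb A^1$-invariance and inverting $T^{1+\sigma}$. We write $\one$ for its unit and $M(Z)$ for the motive of a smooth $C_2$-scheme $Z$, which is a compact object. A sphere and its reduced motive have the same name. By \cite[Theorem 3.4 and Remark 3.5]{HOV1},
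\[
H^\alpha_{C_2}(Z)=[M(Z),S^\alpha]_{\cM}
\]
for every degree $\alpha$, compatibly with products. These rings are commutative \cite[Proposition 3.24]{HOV1}. Since $[\one,\one]=\Z/2$, there is at most one isomorphism between two invertible objects in the homotopy category.

We use the following facts. In them $Y$ is a smooth quasi-projective scheme with trivial action.
\begin{enumerate}[(B1)]
\item $H^{a,b}_{C_2}(Y)=H^{a,b}(Y)$. If $Z$ is smooth and quasi-projective with free action, pullback gives $H^{a,b}(Z/C_2)\simeq H^{a,b}_{C_2}(Z)$ \cite[Propositions 3.15, 3.16]{HOV1}. By naturality this extends to colimits of such schemes.
\item $H^{a+p\sigma,b+q\sigma}_{C_2}(C_2\times Y)=H^{a+p,b+q}(Y)$ \cite[Proposition 3.14]{HOV1}. Thus $\HB(C_2\times Y)$ is a Laurent polynomial ring over $H^{*,*}(Y)$ on classes of degrees $(\sigma-1,0)$ and $(2\sigma-2,\sigma-1)$.
\item $\HB(\EC)$ contains a unit $\kappa$ of degree $(2\sigma-2,\sigma-1)$ \cite[Theorem 5.4]{HOV1}. It is unique because $H^{0,0}(\BC)=\Z/2$.
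\item The maps $x$ and $xx_3$ become equivalences after smashing with $\ECt$, and $C_2\times\EC\to C_2$ is an equivalence \cite[Proposition 2.9 and its proof]{HOV1}.
\item $H^{*,*}(Y\times\BC)=H^{*,*}(Y)[z,\omega]/(z^2+\rho z+\tau\omega)$ \cite[Theorem 6.10]{Voe1}. Here $z\in H^{1,1}=H^1_{et}(-,\mu_2)$ is the class of the double cover $\EC\to\BC$, and $\omega\in H^{2,1}$ is the Euler class of the line bundle defined by $\sigma$.
\item $H^{a,b}(Y)\to H^a_{et}(Y,\Z/2)$ is an isomorphism for $a\leq b$, and $H^{*,*}(k)=\K[\tau]$ \cite{Voe2}.
\end{enumerate}
We put $v=z+\rho$. The relation in (B5) then reads $zv=\tau\omega$, or $v^2+\rho v+\tau\omega=0$.

\begin{lemma}\label{unit}
If $f\colon\one\to S^\alpha$ is a unit in $\HB(Z)$, then $f\otimes M(Z)$ is an equivalence.
\end{lemma}
\begin{proof}
The diagonal of $Z$, followed by the class $f^{-1}$ on one factor, is a map $M(Z)\to S^{-\alpha}\otimes M(Z)$. Its twist by $S^\alpha$ is inverse to $f\otimes M(Z)$.
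\end{proof}

\section{Bredon motivic cohomology of \texorpdfstring{$\EC$}{EC2}}\label{sec:borel}

In this section we construct the map from $P$ to Bredon motivic cohomology and show that it is an isomorphism after three localizations. Fix a smooth quasi-projective $Y$ with trivial action and put
\[
H=H^{*,*}(Y),\qquad A=\HB(Y),\qquad B=\HB(Y\times\EC).
\]
Define $P$, $X$ and $\cH^i$ by the equation $y^2x_3=\kappa w$ over this $H$. The cofiber sequence defining $\ECt$ gives a long exact sequence of $A$-modules
\begin{equation}\label{isotropy}
\cdots\to A\to B\xrightarrow{\ \partial\ }\rH^{\star+1,\star}_{C_2}(Y_+\wedge\ECt)\to\cdots .
\end{equation}
Let $J\subset H^{*,*}(Y\times\BC)$ be the free $H$-module on the classes $v\omega^i$ and $\omega^{i+1}$, $i\geq0$. It is a complement to $H$. Hence $\partial$ maps $J$ isomorphically onto the integer-graded part of the third term.

\begin{lemma}\label{lift}
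The map $A\to B$ is an isomorphism in degrees with $b\leq0$. Hence $\kappa$ lifts uniquely to $A$, and $A[\kappa^{-1}]=B$.
\end{lemma}
\begin{proof}
By (B4), the third term of \eqref{isotropy} does not depend on $p$ and $q$. It vanishes for $b\leq0$, because $J$ lives in positive weights. The class $\kappa$ has $b=-1$.
\end{proof}

\begin{lemma}\label{classy}
We have $xx_3=\kappa\omega$ in $B$. The group $H^{\sigma-1,0}_{C_2}(k)$ has a unique nonzero element $y$, and $y$ is a unit in $\HB(C_2)$.
\end{lemma}
\begin{proof}
Take $Y=\Spec k$. The class $\kappa^{-1}$ is a nonzero element of $\rH^{2,1}_{C_2}(\EC{}_+\wedge T^\sigma)$. By (B1), this group is $\Z/2$, generated by the Thom class of the line bundle in (B5). Pulling back along the zero section $xx_3\colon S^0\to T^\sigma$ gives $xx_3\kappa^{-1}=\omega$.

In particular $x\neq0$. The claim about $y$ follows from (B2) and the exact sequence
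\[
0=H^{-1,0}(k)\to H^{\sigma-1,0}_{C_2}(k)\to H^{\sigma-1,0}_{C_2}(C_2)\to H^{0,0}(k)\xrightarrow{\ x\ }H^{\sigma,0}_{C_2}(k).\qedhere
\]
\end{proof}

Call $l=p-2q$ the \emph{excess} of a degree, and indicate it by a subscript. The classes $x,y,x_3,\kappa$ have excess $1,1,-1,0$. By (B2), $\HB(C_2\times Y)_l$ is free over $H[\kappa^{\pm1}]$ on $y^l$. For $l\geq0$ the restriction from $B_l$ is therefore onto, and the cofiber sequence defining $S^\sigma$ gives
\begin{equation}\label{ses}
0\to B_{l-1}\xrightarrow{\ x\ }B_l\to H[\kappa^{\pm1}]\,y^l\to0\qquad(l\geq0).
\end{equation}

For $k=\R$, relations equivalent to the following ones appear in \cite[Section 5]{DV1}.

\begin{lemma}\label{relations}
We have $yz=\tau x$ and $yx_3=\kappa v$ in $B$, and $y^2x_3=\kappa w$ in $A$.
\end{lemma}
\begin{proof}
Again take $Y=\Spec k$. The class $z$ vanishes on $C_2\times\EC$, where the double cover is trivial. By \eqref{ses}, $yz$ lies in $x\cdot H^{0,1}(\BC)=\{0,\tau x\}$.

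To see that $yz\neq0$, pull it back to $E_\bullet C_2\times\EC$, where $E_\bullet C_2$ is the simplicial scheme with terms $C_2^{i+1}$. There $y$ acts invertibly, since it does so on each term. The pullback of $z$ is the class of the double cover $E_\bullet C_2\times\EC\to(E_\bullet C_2\times\EC)/C_2$. This class is nonzero, because the total space is connected. Thus $yz=\tau x$.

It follows that $yx_3z=\tau\kappa\omega=\kappa vz$. By (B5), multiplication by $z$ is injective on $H^{1,1}(\BC)$, so $yx_3=\kappa v$. Finally $y^2x_3=\kappa y(z+\rho)=\kappa w$ in $B$. This identity has $b=0$, so it holds in $A$ by Lemma \ref{lift}.
\end{proof}

We obtain a map of $H$-algebras $P\to A$.

\begin{proposition}\label{borel}
The map $P[\kappa^{-1}]\to B$ is an isomorphism in excess $l\geq0$.
\end{proposition}
\begin{proof}
The ring $P[\kappa^{-1}]_0$ is the polynomial ring $H[\kappa^{\pm1}][xx_3,yx_3]$ modulo
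\begin{equation}\label{quadric}
x_3(y^2x_3-\kappa w)=(yx_3)^2+\rho\kappa\,(yx_3)+\tau\kappa\,(xx_3).
\end{equation}
Since $xx_3=\kappa\omega$ and $yx_3=\kappa v$, this is the presentation of $B_0$ given by (B1), (B3) and (B5).

For $l\geq1$, the quotient $P[\kappa^{-1}]_l/xP[\kappa^{-1}]_{l-1}$ is spanned over $H[\kappa^{\pm1}]$ by the monomials $y^{l+i}x_3^i$. As $y^2x_3\equiv\kappa\rho y$ modulo $x$, it is spanned by $y^l$. So it maps isomorphically to the third term of \eqref{ses}. Induction on $l$ finishes the proof.
\end{proof}

The next statement is a multiplicative form of a decomposition due to Nie \cite{Nie}; see also \cite[Section 3]{Voi}.

\begin{proposition}\label{nie}
The map $P\to A$ is an isomorphism in degrees with $p=2q\geq0$.
\end{proposition}
\begin{proof}
Fix such a pair $(p,q)$. The corresponding part of $B$ is $\kappa^qH^{*,*}(Y\times\BC)$. It is the direct sum of $(xx_3)^qJ$ and the free $H$-module on
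\[
\kappa^{q-i}(xx_3)^i\quad(0\leq i\leq q),\qquad \kappa^{q-i-1}(xx_3)^i(yx_3)\quad(0\leq i<q).
\]
By (B4), $\partial$ maps the first summand isomorphically onto the third term of \eqref{isotropy}. It kills the second summand, whose generators come from $A$. So this part of $A$ is free on the displayed monomials. By \eqref{quadric}, they span the same part of $P$.
\end{proof}

\begin{corollary}\label{charts}
The map $P\to A$ becomes an isomorphism after inverting any one of $xx_3$, $x\kappa$, $y\kappa$.
\end{corollary}
\begin{proof}
Once $x$ or $y$ is inverted, every degree can be moved to excess $0$ by a unit. Now apply Proposition \ref{nie} for $xx_3$, and Lemma \ref{lift} with Proposition \ref{borel} for the other two.
\end{proof}

\section{Comparison with the blow-up}\label{sec:blowup}

In this section we prove Theorem \ref{main}. The Hirzebruch surface is covered by the affine opens $D(xx_3)$, $D(x\kappa)$, $D(y\kappa)$, $D(yx_3)$. On $X$, the defining equation gives $D(yx_3)\subset D(y\kappa)$, so the first three suffice. Moreover $D(xx_3)\cap D(y\kappa)\subset D(x\kappa)$. In the \v{C}ech complex this intersection cancels against the triple intersection. Hence $\cH^0$ and $\cH^1$ are the kernel and the cokernel of
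\begin{equation}\label{delta}
\delta\colon P_{xx_3}\oplus P_{x\kappa}\oplus P_{y\kappa}\longrightarrow P_{xx_3\kappa}\oplus P_{xy\kappa},\qquad\delta(g_1,g_2,g_3)=(g_1+g_2,\ g_2+g_3),
\end{equation}
where $P_f=P[f^{-1}]$.

\begin{theorem}\label{mainY}
For every smooth quasi-projective $Y$ with trivial action there is a natural exact sequence of $A$-modules
\[
0\to\cH^1[-1]\to A\to\cH^0\to0.
\]
The surjection is a map of $P$-algebras, and $A$ acts on $\cH^1$ through it. In particular its kernel has square zero.
\end{theorem}
\begin{proof}
For $f\colon\one\to S^\alpha$ let $L_f=\colim(\one\to S^\alpha\to S^{2\alpha}\to\cdots)$, and let $\Gamma_f$ be the fiber of $\one\to L_f$. Then $\Gamma_f$ lies in the localizing tensor ideal generated by $\cone(f)$.

We have $\cone(x)=M(C_2)[1]$ and $\cone(xx_3)=M(W)[1]$, and $\cone(x_3)$ is the cone of a map between these two. The class $y$ is a unit on $C_2$. The class $\kappa$ is a unit on $C_2$ and on $W$, since both map to $\EC$. Lemma \ref{unit} gives
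\[
\Gamma_x\otimes\Gamma_y=\Gamma_x\otimes\Gamma_\kappa=\Gamma_{x_3}\otimes\Gamma_\kappa=0.
\]
Therefore the two squares
\[
(\one\to L_x\otimes L_{x_3})\otimes(\one\to L_\kappa),\qquad L_\kappa\otimes(\one\to L_x)\otimes(\one\to L_y)
\]
are cartesian. The map $L_\kappa\to L_x\otimes L_{x_3}\otimes L_\kappa$ in the first square factors through the corner $L_x\otimes L_\kappa$ of the second. Pasting the squares, and omitting tensor signs, we get a fiber sequence
\[
\one\to L_xL_{x_3}\oplus L_xL_\kappa\oplus L_yL_\kappa\to L_xL_{x_3}L_\kappa\oplus L_xL_yL_\kappa.
\]
Apply $\bigoplus_\alpha[M(Y),S^\alpha\otimes-]$. Since $M(Y)$ is compact, the summands become the corresponding localizations of $A$. By Corollary \ref{charts}, the second map becomes $\delta$. The long exact sequence gives the short exact sequence of the theorem.

The map $A\to\cH^0$ is given by the localization maps, so it is a ring map. The ring $A$ acts on the target of $\delta$ through the same maps.
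\end{proof}

\begin{remark}\label{imperfect}
For an imperfect field $k$, we define $\HB(k)$ in the usual way, as the colimit over the smooth subalgebras of $k$ over the prime field. Theorem \ref{mainY} passes to this colimit. A purely inseparable extension changes neither $\K$ nor $(G,\chi)$. By the five lemma it does not change $\HB(k)$. So it suffices to prove the remaining theorems for perfect fields.
\end{remark}

\begin{corollary}\label{euclid}
A field extension that induces an isomorphism on $\K$ induces an isomorphism on $\HB$. For $k\subset\R$, Betti realization into the $RO(C_2\times\Sigma_2)$-graded cohomology of a point is injective on $\HB(k)$ if and only if $k$ is Euclidean.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{main}. If $k$ is Euclidean, it applies to $k\subset\R$, and realization is injective over $\R$ by \cite{DV1}. Conversely, injectivity on $H^{1,1}(k)=\K_1$ says that every positive element of $k$ is a square.
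\end{proof}

\section{Bredon motivic cohomology groups of a field}\label{sec:groups}

In this section we prove Theorem \ref{groups}. From now on $Y=\Spec k$, so that $H=\K[\tau]$.

When $x$ is inverted, $w$ can replace $\tau$ as a polynomial generator. Thus
\begin{gather*}
P_{x\kappa}=\K[x^{\pm1},\kappa^{\pm1},y,x_3],\qquad P_{y\kappa}=\K[y^{\pm1},\kappa^{\pm1},x,\tau],\\
P_{xx_3}=\K[x^{\pm1},x_3^{\pm1},w,\kappa]\{1,y\}.
\end{gather*}
All five rings in \eqref{delta} embed in $\K[v^{\pm1}][x^{\pm1},y^{\pm1},\kappa^{\pm1}]$ by
\[
x_3=\kappa v/y,\qquad w=yv,\qquad\tau=yz/x,\qquad z=v+\rho.
\]
With the indices \eqref{indices}, a homogeneous element of this ring is uniquely of the form
\begin{equation}\label{normal}
x^{-r}y^{-s}\kappa^q\,g,\qquad g\in\K[v^{\pm1}]\text{ of degree }n,
\end{equation}
where $v$ has degree $1$. When $(r,s,d)$ is understood, we identify the element with $g$. Products correspond to products of the polynomials $g$.

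\begin{proposition}\label{cech}
Let $R=\max(r,0)$ and $S=\max(s,0)$, and let
\[
\phi\colon\langle v^i:S\leq i\leq d\rangle\longrightarrow\K[v]/(z^R)
\]
be the reduction map. Then
\[
\cH^0(r,s,d)=\ker\phi,\qquad\cH^1(r,s,d)=\coker\phi\oplus\langle v^i:\max(s,d+1)\leq i<0\rangle.
\]
\end{proposition}
\begin{proof}
In the given degree, the rings $P_{x\kappa}$, $P_{y\kappa}$, $P_{xx_3\kappa}$ and $P_{xy\kappa}$ are $v^S\K[v]$, $z^R\K[v]$, $v^s\K[v]$ and $\K[v]$.

A monomial $x^ix_3^cy^jw^h\kappa^e$ of $P_{xx_3}$, with $j,h,e\geq0$, has $s=c-j-h$ and $q=c+e$. It corresponds to $g=v^{c+h}=v^{s+j+2h}$, and $j+h+e=q-s$. So the exponents that occur are those from $s$ to $2q-s=d$, and $P_{xx_3}$ contributes $V=\langle v^i:s\leq i\leq d\rangle$.

Since $v^S\K[v]=v^s\K[v]\cap\K[v]$, the complex \eqref{delta} is quasi-isomorphic to the sum map
\[
V\oplus z^R\K[v]\longrightarrow v^s\K[v]+\K[v].
\]
Separating the negative and the nonnegative powers of $v$ gives the result.
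\end{proof}

\begin{lemma}\label{smith}
The graded $\Z/2[\rho]$-module $\Z/2[\rho,z]/(z^R)$ has bases $(e_j)$ and $(f_j)$, $0\leq j<R$, with $e_j$ and $f_j$ of degree $j$, such that
\[
v^Se_j=\rho^{\,S+j-\pi(j)}f_{\pi(j)},\qquad\pi=\pi_{R,S}.
\]
\end{lemma}
\begin{proof}
The module is free, with one generator in each of the degrees $0,\dots,R-1$. Multiplication by $v^S$ is injective on it. So the graded Smith normal form gives such bases for some permutation $\pi'_{R,S}$.

The cokernel $\Z/2[z,v]/(z^R,v^S)$ is then a sum of cyclic $\Z/2[\rho]$-modules occupying the intervals of degrees $[\pi'_{R,S}(j),S+j)$, some of which may be empty. The nonempty intervals are invariants of the cokernel, so $\pi'_{R,S}$ is well defined. We check that it satisfies \eqref{rec}.

Let $S<R$. Exchanging $z$ and $v$ shows that the nonempty intervals are $[\pi'_{S,R}(j),R+j)$ for $0\leq j<S$. Comparing right endpoints gives the first rule.

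Let $R\leq S\leq2^\nu$ and $\pi'=\pi'_{R,S}$. Then $v^{2^\nu}=\rho^{2^\nu}$ modulo $z^R$. Multiply the defining equations by $v^{2^\nu-S}$ and cancel powers of $\rho$. We find that $v^{2^\nu-S}f_{\pi'(j)}$ is a power of $\rho$ times $e_j$. This is the second rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Lowering $a$ by one fixes $n$ and replaces $(r,s,d)$ by $(r+1,s-1,d+1)$. So the first formula follows from Theorem \ref{main}.

The map $\phi$ is obtained by extension of scalars from $\Z/2[\rho]$. Its source has the basis $v^Sz^j$, $0\leq j<m$, and the elements with $j\geq R$ map to zero. Put $m'=\min(m,R)$. The span of $1,\dots,z^{m'-1}$ in $\Z/2[\rho,z]/(z^R)$ is the submodule generated by the elements of degree less than $m'$. Hence it has the basis $e_0,\dots,e_{m'-1}$. In these bases $\phi$ is diagonal, with entries $\rho^{\lambda_j}$ for $j<m'$. Extend scalars to $\K$ and apply Proposition \ref{cech}.
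\end{proof}

Let $\cN\subset A$ be the kernel in \eqref{ext}, so that $\cN(r,s,d)=\cH^1(r+1,s-1,d+1)$. We record some consequences for later use.

\begin{corollary}\label{small}
\begin{enumerate}[\upshape(1),nosep]
\item $\cH^0$ vanishes for $p<0$. Its part with $q\leq0$ is the polynomial ring $H[x,y,\mu]$, where $\mu=y^2/\kappa$.
\item For $p,q\geq0$, the $\K$-module $\cN(r,s,d)$ is generated by the classes of $v^i$ with $0\leq i\leq\min(r,s-2)$. In particular it vanishes if $s\leq1$, and if $q=0$.
\item The class $\mu$ lifts uniquely to $A$. The lift satisfies $\mu x_3=w$ and divides $\tau^2$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) A nonzero element of $\ker\phi$ is a multiple of the monic polynomial $z^R$, of degree at most $d$ in $v$. So $d\geq R$ and $p\geq0$. If also $q\leq0$, then $s=2q-d\leq0$. In that case $\ker\phi$ has the basis $z^i$, $R\leq i\leq d$, and these are the monomials $x^{i-r}y^{d-i}\tau^i\mu^{-q}$.

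(2) Negative powers of $v$ do not occur in $\cH^1(r+1,s-1,d+1)$, since $s+d\geq0$. The target of $\phi$ has the basis $v^i$, $0\leq i\leq r$. As $r\leq d$, the $v^i$ with $i\geq s-1$ lie in the image. If $q=0$, then $r+s=-p\leq0$.

(3) The class $\mu$ has $(r,s,d)=(0,-2,0)$, and $\cH^1(1,-3,1)=0$. The element $\tau^2/\mu=x^{-2}\kappa z^2$ lies in $\cH^0(2,0,2)$; choose any lift. Both identities hold in $\cH^0$, in degrees with $p\geq0$ and $q=0$. By (2) they hold in $A$.
\end{proof}

\section{Bredon motivic cohomology ring of a field}\label{sec:galois}

In this section we prove Theorem \ref{galois}. We first recover $A$ from filtered spheres with $\tau$ inverted, and then identify the result with Galois cohomology.

For $Z\in\cM$ put
\[
h^{a,b}(Z)=[\one,Z(b)[a]],\qquad h^a(Z)=\colim_b h^{a,b}(Z),
\]
with the colimit taken along $\tau$. Let $\cM[\tau^{-1}]$ be the symmetric monoidal localization that kills $\cone(\tau)$. In it we identify $\one(1)$ with $\one$ by means of $\tau$, and then $h^a(Z)=[\one,Z[a]]_{\cM[\tau^{-1}]}$.

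\subsection{Filtered spheres}

Consider the filtered objects
\[
D_1=(\one\xrightarrow{\ x\ }S^\sigma),\qquad D_2=(\one\xrightarrow{\ xx_3\ }T^\sigma)
\]
of $\cM$, with steps in filtrations $0$ and $1$. They are dualizable for the convolution product, because their graded pieces are dualizable. Put $D(l,q)=D_1^{\otimes l}\otimes D_2^{\otimes q}$. This is a finite filtration of $S^{p\sigma,q\sigma}$, where $p=l+2q$.

Define pairings of the $D(l,q)$ as in \eqref{pairing}. On the underlying spheres they are the unique isomorphisms, so they induce the product of $A$.

\begin{proposition}\label{decalage}
Let $D=D(l,q)$ and $j=b-a$. Then $h^{a,b}(F_jD)\simeq h^a(F_jD)$, and this group maps onto $H^{a+p\sigma,b+q\sigma}_{C_2}(k)$. The kernel is that of $h^a(F_jD)\to h^a(F_{j+1}D)$.
\end{proposition}
\begin{proof}
Dualizing the sequences that define $S^\sigma$ and $T^\sigma$, and using Lemma \ref{unit} for $y$ and $\kappa$, we get
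\[
M(C_2)^\vee\simeq S^{-\sigma}\otimes M(C_2)[1]\simeq M(C_2),\qquad M(W)^\vee\simeq T^{-\sigma}\otimes M(W)[1]\simeq M(W)(-1)[-1].
\]
Now $\gr_1D_1=M(C_2)[1]$ and $\gr_1D_2=M(W)[1]$. It follows that $\gr_iD$ is a finite sum of objects $M(U)^\vee(c)[c+i]$, where $U$ is a product, possibly empty, of copies of $C_2$ and $W$. By (B1), such an object contributes $H^{a+i+c,b+c}(U/C_2)$ to $h^{a,b}$.

The quotient $U/C_2$ is a disjoint union of split tori. So its motivic cohomology is free over $\K[\tau]$ on classes whose degree equals their weight. Consequently, for all $a,b,i$,
\begin{equation}\label{graded}
h^{a,b}(\gr_iD)=0\ \text{ if }i>b-a,\qquad h^{a,b}(\gr_iD)\simeq h^a(\gr_iD)\ \text{ if }i\leq b-a.
\end{equation}
By the five lemma and induction on $i$, the map $h^{a,b}(F_iD)\to h^a(F_iD)$ is bijective for $i\leq b-a$ and injective for $i=b-a+1$.

The vanishing in \eqref{graded} also shows that $h^{a,b}(F_iD)\to h^{a,b}(S^{p\sigma,q\sigma})$ is surjective for $i=j$ and bijective for $i=j+1$. These statements together give the proposition.
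\end{proof}

\subsection{Galois cohomology}

A finite continuous $C_2\times G$-set is the same as a finite \'etale $k$-scheme with a $C_2$-action. The equivariant correspondences between two such schemes are the homomorphisms of their permutation modules. We thus have an exact symmetric monoidal functor $\iota$ from bounded complexes of finite permutation $\Z/2[C_2\times G]$-modules to $\cM$.

\begin{lemma}\label{artin}
There is an isomorphism $h^a(\iota N)\simeq H^a(G,N^{C_2})$, natural in the complex $N$ and compatible with products.
\end{lemma}
\begin{proof}
The complex $N^{C_2}$ consists of permutation $G$-modules, so it defines an ordinary motive $\iota_0N^{C_2}$ over $k$. Consider the maps
\[
H^a(G,N^{C_2})\longleftarrow[\one,\iota_0N^{C_2}(b)[a]]\longrightarrow h^{a,b}(\iota N^{C_2})\longrightarrow h^{a,b}(\iota N),
\]
given by \'etale sheafification, by the trivial action functor and by $N^{C_2}\subset N$. All three are natural and multiplicative.

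We claim that they are isomorphisms for $b$ large. By the five lemma we may take $N$ to be the permutation module of a single orbit $U$. The first two maps are then isomorphisms by (B6) and (B1), since permutation modules are self-dual. The third is the identity if $C_2$ acts trivially on $U$. Otherwise $C_2$ acts freely, and $N^{C_2}\subset N$ is dual to the map induced by $U\to U/C_2$. The third map is then the pullback $H^{a,b}(U/C_2)\to H^{a,b}_{C_2}(U)$, which is an isomorphism by (B1).
\end{proof}

\begin{lemma}\label{spheres}
In $\cM[\tau^{-1}]$ there are equivalences of filtered objects $D_i\simeq\iota E_i$ for $i=1,2$.
\end{lemma}
\begin{proof}
For $i=1$ this is the definition of $S^\sigma$. For $i=2$ we compare both arrows with an arrow $\one\to S^{2\sigma}=\iota E_1^{\otimes2}$.

Let $\zeta$ generate $H^1(C_2,\Z/2)$. The complex $(E_1^{\otimes2})^{C_2}$ has trivial $G$-action. Its cohomology has the basis $x^2,xy,y^2$, and these classes map to $\zeta^2,\zeta,1$ in the cohomology of $C_2$. By Lemma \ref{artin} and the K\"unneth formula, the map
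\begin{equation}\label{detect}
h^0(S^{2\sigma})=H^0\big(G,(E_1^{\otimes2})^{C_2}\big)\longrightarrow H^0(C_2\times G,E_1^{\otimes2})=H^2(C_2\times G,\Z/2)
\end{equation}
is injective.

By Corollary \ref{small}(3), $\mu$ is an equivalence $T^\sigma\to S^{2\sigma}$ in $\cM[\tau^{-1}]$. It carries $xx_3$ to $xw=\tau x^2+\rho xy$. The image of this class under \eqref{detect} is $\zeta^2+\chi\zeta$.

As $C_2$-complexes, $E_2$ and $E_1^{\otimes2}$ are isomorphic, and they are invertible up to homotopy. So every complex $\Hom(N,N')^{C_2}$ with $N,N'\in\{E_2,E_1^{\otimes2}\}$ has cohomology $\Z/2$, concentrated in degree $0$. By Lemma \ref{artin}, there is exactly one nonzero morphism $\iota N\to\iota N'$ in $\cM[\tau^{-1}]$. Composites of these morphisms are nonzero, as one sees by restricting to the trivial subgroup of $G$. Hence $\iota E_2\simeq S^{2\sigma}$.

Under this equivalence and \eqref{detect}, the arrow $\one\to\iota E_2$ goes to the mod $2$ Euler class of $\sigma\oplus\sigma\otimes\chi$, which is $\zeta(\zeta+\chi)$. The two arrows $\one\to S^{2\sigma}$ therefore agree.
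\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
The filtrations of the $E_i$ are degreewise split. So Lemma \ref{spheres} gives equivalences $F_jD(l,q)\simeq\iota F_jE(l,q)$ in $\cM[\tau^{-1}]$, compatible with the filtrations and the pairings. Proposition \ref{decalage} and Lemma \ref{artin} now give the isomorphisms and the rule for products.

All the constructions commute with field extensions. For a finite extension $k'$ with Galois group $G'\subset G$, passing to $k'$ amounts to tensoring with $M(\Spec k')=\iota(\Z/2[G/G'])$. The transfer is induced by the augmentation $\Z/2[G/G']\to\Z/2$. It corresponds to corestriction by the naturality in Lemma \ref{artin}.
\end{proof}

In this description, multiplication by $\tau$ is induced by the inclusions $F_j\subset F_{j+1}$.

\begin{corollary}\label{universal}
For every $k$ there is a map of graded rings $A_\R\to A_k$ that preserves the classes $\rho,\tau,x,y,x_3,\kappa$.
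\end{corollary}
\begin{proof}
Take inflation along $\chi\colon G\to\Sigma_2=\operatorname{Gal}(\C/\R)$. It preserves $\rho$, which corresponds to $\chi\in H^1(G,\Z/2)$. By Theorem \ref{groups}, each of the other five classes is the only nonzero element of its degree, over any field. Their images in $A_k$ are nonzero, because further restriction to the trivial group gives the map $A_\R\to A_\C$.
\end{proof}

\section{Splitting of the extension}\label{sec:split}

In this section we prove Theorem \ref{split}. Let $A^+\subset A$ and $\cH^+\subset\cH^0$ be the subrings where $p,q\geq0$.

It is enough to find a graded ring section $\psi\colon\cH^+\to A^+$ such that $\psi(\mu g)=\mu\psi(g)$ whenever $g$ has $q\geq1$. Indeed, by Corollary \ref{small}, the rule $\psi(\mu^if)=\mu^if$ for $f\in H[x,y]$ then extends $\psi$ to a ring section on $\cH^0$.

Call $n-s=2b-a$ the \emph{Chow degree}. It equals $2$ for $\mu$, and it is nonnegative on $\cH^0$ by Proposition \ref{cech}. By Corollary \ref{small}(2),
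\begin{equation}\label{chow}
\begin{gathered}
\text{in Chow degree $c$, the group $\cN\cap A^+$ is spanned by}\\
\text{classes $\gamma v^i$ with $\gamma\in\K$ of degree at least $c+2$.}
\end{gathered}
\end{equation}
In Chow degree $0$, the ring $\cH^+$ has as a $\Z/2$-basis the monomials
\begin{equation}\label{chowzero}
x^{-r}x_3^s\kappa^{q-s},\qquad 0\leq s\leq q,\quad z^{\max(r,0)}\text{ divides }v^s\text{ in }\K[v].
\end{equation}

If $\rho=0$, then $x_3/x\in\cH^0(1,1,1)$. Its unique lift is the class $\tau_\sigma\in H^{0,\sigma}_{C_2}(k)$, found over $\C$ in \cite{HOV2}, and $x\tau_\sigma=x_3$ in $A$. If $\rho\neq0$, we use the exact sequence of Galois cohomology
\begin{equation}\label{norm}
\K(k(\sqrt{-1}))\xrightarrow{\ \tr\ }\K(k)\xrightarrow{\ \rho\ }\K(k).
\end{equation}

\subsection{The case \texorpdfstring{$\rho^2=0$}{rho squared zero}}

Here $z^2=v^2$, so $\bar u=x_3^2/x^2$ lies in $\cH^0(2,2,2)$. By Proposition \ref{cech}, the map $x^2\colon\cN(2,2,2)\to\cN(0,2,2)$ is the projection $\K/\rho^3\to\K/\rho$. We can therefore choose a lift $u$ of $\bar u$ with $x^2u=x_3^2$. If $\rho=0$, this condition determines $u$, so that $u=\tau_\sigma^2$.

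For $s\geq0$, multiplication by $\bar u$ is a bijection $\cH^0(r,s,d)\to\cH^0(r+2,s+2,d+2)$. For $g\in\cH^+$ with $s(g)\leq1$, let $\psi(g)$ be the unique lift. For the other degrees put
\[
\psi(\bar u^ig)=u^i\psi(g),\qquad s(g)\in\{0,1\}.
\]
Uniqueness of lifts for $s\leq1$ gives $\psi(\bar ug)=u\psi(g)$ for all $g\in\cH^+$. It also gives $\psi(\mu g)=\mu\psi(g)$ when $s(g)\leq3$, and hence always. Likewise it gives $\psi(g)\psi(g')=\psi(gg')$ whenever $s(g)\leq0$, and it reduces the general case to $s(g)=s(g')=1$.

Write $g\in\cH^0(r,1,d)$ as $\alpha v+v^2g_0$ with $\alpha\in\K$. Divisibility by $z^R$ forces $\alpha=0$ if $r\geq2$, and $\rho\alpha=0$ if $r=1$. The second term is $\bar u$ times an element of $\cH^+$ with $s=-1$, so it is already covered. The first term is $\alpha x^{-r}\kappa^{q-1}x_3$. After removing factors with $s=0$, we may assume that each of $g,g'$ is either $x_3$ or of the form $\alpha x_3/x$ with $\rho\alpha=0$.

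The case $g=g'=x_3$ holds by the choice of $u$. If $\rho=0$, the other cases follow from $u=\tau_\sigma^2$. So let $\rho\neq0$, $k'=k(\sqrt{-1})$ and $g=\alpha x_3/x$. By \eqref{norm}, $\alpha=\tr\beta$ for some $\beta\in\K(k')$. Since $x\tr(\beta\tau_\sigma)=\alpha x_3$, we have $\psi(g)=\tr(\beta\tau_\sigma)$. Over $k'$, the class $u$ restricts to $\tau_\sigma^2$, and $\psi(g')$ restricts to $f\tau_\sigma$, where $g'=fx_3/x$ and $f\in\K(k)[x]$. The projection formula gives
\[
\psi(g)\psi(g')=\tr(\beta f\tau_\sigma^2)=\alpha fu=\psi(gg').
\]
This proves case (1).

\subsection{The case \texorpdfstring{$\K_3=0$}{K3 zero}}

By case (1) we may assume $\rho^2\neq0$. By \eqref{chow}, lifts are unique in positive Chow degree. It remains to split the subring of Chow degree $0$.

As $\rho^3=0$, we have $v^4=z^4$. The largest powers of $z$ dividing $1,v,v^2,v^3$ are $1,1,1,z$. By \eqref{chowzero}, the subring is free over $\Z/2[x,\kappa,\bar u]$ on $1,x_3,x_3^2,\bar h$, where now $\bar u=x_3^4/x^4$ and $\bar h=x_3^3/x$. Its defining relations are
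\[
x_3^3=x\bar h,\qquad x_3\bar h=x^3\bar u,\qquad\bar h^2=x^2x_3^2\bar u.
\]
They lie in degrees with $n=s$ and $(r,s)=(0,3),(1,4),(2,6)$. In each of them $n-r\geq3$, so $\cN$ vanishes there by Corollary \ref{small}(2). Thus arbitrary lifts of $\bar u$ and $\bar h$ satisfy the relations. This proves case (2).

\subsection{Pythagorean fields and number fields}

For $k=\R$ the splitting is contained in \cite{DV2}; here is a direct argument. We have $\K[v]=\Z/2[z,v]$, so $\cH^0$ is a domain, and the degrees in which it is nonzero form a monoid. In such a degree $n,d\geq R+S$, because a nonzero element is divisible by $z^Rv^S$. By Proposition \ref{cech}, $\cN$ in this degree is the part of degree $n$ of $\Z/2[z,v]/(z^{R'},v^{S'})$, with $R'\leq R+1$ and $S'\leq S$. This part is zero. So the sum of the groups $A^\alpha$ over this monoid is a subring that maps isomorphically to $\cH^0$.

Let $k$ be formally real and Pythagorean. The $\K(k)$-module $\K(k(\sqrt{-1}))$ is generated in degrees $0$ and $1$ \cite{BT}. The transfer vanishes in these degrees, since the extension is quadratic and every norm is a square. By \eqref{norm}, $\K$ has no $\rho$-torsion, so it is flat over $\Z/2[\rho]$. Hence $\cH^0_k=\K\otimes_{\Z/2[\rho]}\cH^0_\R$.

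Corollary \ref{universal} gives a ring map $\cH^0_\R\to A_\R\to A_k$. Its composite with $A_k\to\cH^0_k$ preserves $\rho,\tau,x,y,x_3,\kappa$. This composite is therefore the evident map, as one sees after inverting $x\kappa$. Extending $\K$-linearly gives a section. This proves case (3).

Let $k$ be a number field. For $i\geq3$, the signs at the $r_1$ real places give $\K_i\simeq(\Z/2)^{r_1}$ \cite{BT}. By case (2) we may assume $r_1>0$. Choose a real closure in $\bar k$ for each ordering, and let $k'$ be their intersection. An element of $k'$ that is positive in each of these real closures is a square in $k'$. So $k'$ is formally real and Pythagorean, and case (3) gives a section $\psi'$ over $k'$.

By weak approximation, $\K_1(k)\to\K_1(k')$ is onto. Thus $\K(k')=\K(k)/I$ for an ideal $I$, which lies in degrees at most $2$ because the signs factor through $\K(k')$. Cokernels commute with extension of scalars, so $\cN_{k'}=\cN_k/I\cN_k$. By \eqref{chow}, the map $\cN_k\to\cN_{k'}$ is bijective for $p,q\geq0$ in positive Chow degree. Hence each $g\in\cH_k^+$ of positive Chow degree has a unique lift $\psi(g)$ whose image over $k'$ is $\psi'(g)$.

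Since $\rho$ is not nilpotent, \eqref{chowzero} shows that the part of Chow degree $0$ is $\Z/2[x,x_3,\kappa]$. We lift it tautologically, which is again compatible with $\psi'$. Uniqueness in positive Chow degree shows that $\psi$ is multiplicative and commutes with $\mu$. This proves case (4).

A field of odd characteristic has $\rho^2=0$, and a nonarchimedean local field has $\K_3=0$. So the four cases cover all the fields for which Theorem \ref{split} asserts a splitting.

\begin{corollary}
If $\sqrt{-1}\in k$, then $A_k\simeq\K\otimes_{\Z/2}A_\C$ as rings. If $k$ is formally real and Pythagorean, then $A_k\simeq\K\otimes_{\Z/2[\rho]}A_\R$ as rings.
\end{corollary}
\begin{proof}
All the extensions involved split, and $\cH^0$ and $\cH^1$ commute with flat extension of scalars.
\end{proof}

\subsection{The field \texorpdfstring{$\Q(t)$}{Q(t)}}

For $(r,s,d)=(2,2,2)$, the sequence \eqref{ext} reads
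\begin{equation}\label{two}
0\to(\K/\rho^3)_{b+2}\to H^{b,b+2\sigma}_{C_2}(k)\to\Ann(\rho^2)_b\to0,
\end{equation}
where $\alpha\in\Ann(\rho^2)$ stands for $\alpha x_3^2/x^2$. Summed over $b$, it is a sequence of $\K$-modules, natural in $k$.

\begin{lemma}\label{transfer}
The class $\tr_{\C/\R}(\tau_\sigma^2)\in H^{0,2\sigma}_{C_2}(\R)=\K_2(\R)$ is nonzero.
\end{lemma}
\begin{proof}
Put $N=F_1E(-4,2)^{C_2}$. By Theorem \ref{galois}, $\tau_\sigma^2$ is an element of $H^0(N)$, and its transfer is its corestriction in $H^0(\Sigma_2,N)$. Suppose that this is zero. The sequence
\[
H^0(\Sigma_2,N)\xrightarrow{\ \mathrm{res}\ }H^0(N)\xrightarrow{\ \mathrm{cor}\ }H^0(\Sigma_2,N)
\]
is exact, since it comes from $0\to\Z/2\to\Z/2[\Sigma_2]\to\Z/2\to0$. So $\tau_\sigma^2$ is the restriction of an element of $H^0(\Sigma_2,N)$.

By Theorem \ref{galois} in degree $(0,1+2\sigma)$, this element defines a class over $\R$ that restricts to $\tau\tau_\sigma^2$. But $\tau\tau_\sigma^2$ is nonzero in $\cH^0_\C(3,1,3)$, whereas $\cH^0_\R(3,1,3)=0$ by Theorem \ref{groups}. This is a contradiction.
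\end{proof}

\begin{lemma}\label{eta}
The element $\{2\}\in\Ann(\rho^2)$ has a lift $\eta\in H^{1,1+2\sigma}_{C_2}(\Q)$ whose restriction to $k_0=\Q(\sqrt2)$ is a nonzero element of $(\K(k_0)/\rho^3)_3$.
\end{lemma}
\begin{proof}
Write $i=\sqrt{-1}$ and put
\[
\theta=\tr_{\Q(i)/\Q}(\tau_\sigma^2),\qquad\eta=\tr_{\Q(i)/\Q}(\{1+i\}\tau_\sigma^2).
\]
Since $x^2\eta=\{2\}x_3^2$, the class $\eta$ lifts $\{2\}$. By \eqref{two}, $\theta$ lies in $\K_2(\Q)$. By Lemma \ref{transfer}, it is nonzero at the real place.

In $k_0(i)$ we have
\[
(1+i)(1+\sqrt2)=\Big(1+\frac{1+i}{\sqrt2}\Big)^2.
\]
By base change and the projection formula, $\eta$ restricts over $k_0$ to $\{1+\sqrt2\}\theta$. This element of $\K_3(k_0)=(\Z/2)^2$ is nonzero at exactly one real place, while $\rho^3$ is nonzero at both.
\end{proof}

\begin{proposition}
For $k=\Q(t)$, the sequence \eqref{two} has no $\K$-linear section.
\end{proposition}
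\begin{proof}
A section, which we may take to be graded, sends $\{2\}$ to $\eta+\gamma$ with $\gamma\in\K_3(k)$. Write $\gamma$ as a sum of symbols. Choose rational numbers $t_0$ and $\varepsilon>0$ such that no entry of these symbols has a zero or a pole on the real interval $[t_0-2\varepsilon,t_0+2\varepsilon]$. The polynomial
\[
f=(t-t_0)^2-2\varepsilon^2
\]
is a norm from $k(\sqrt2)$, so $\{2,f\}=0$. Linearity of the section gives $(\eta+\gamma)\{f\}=0$.

Restrict to the completion $\hat k=k_0(\!(f)\!)$ of $k$ at $f$. We have $\K(\hat k)=\K(k_0)\oplus\K(k_0)\{f\}$. The entries of $\gamma$ are units at $f$, and their values at $t_0+\varepsilon\sqrt2$ and $t_0-\varepsilon\sqrt2$ have the same sign. So $\gamma$ restricts to $0$ or $\rho^3$ in $\K_3(k_0)$, and it vanishes modulo $\rho^3$.

Hence $(\eta+\gamma)\{f\}$ restricts to $\eta|_{k_0}\{f\}$ in $\K(\hat k)/\rho^3$. This element is nonzero by Lemma \ref{eta}, a contradiction.
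\end{proof}

A graded ring section of \eqref{ext} is automatically $\K$-linear, because $\cN$ vanishes for $p=q=0$. This completes the proof of Theorem \ref{split}.

\begin{thebibliography}{99}

\bibitem{BG} P.~Balmer and M.~Gallauer. The geometry of permutation modules. Preprint, 2023.

\bibitem{BT} H.~Bass and J.~Tate. The Milnor ring of a global field. In \emph{Algebraic K-theory II}, Lecture Notes in Math. 342, Springer, 1973.

\bibitem{Del} P.~Deligne. Th\'eorie de Hodge II. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 40 (1971).

\bibitem{DV1} B.~Deng and M.~Voineagu. Bredon motivic cohomology of the real numbers. arXiv:2404.06697.

\bibitem{DV2} B.~Deng and M.~Voineagu. $RO(C_2\times C_2)$-graded cohomology ring of a point and applications. arXiv:2502.00956.

\bibitem{GH} D.~Gepner and J.~Heller. The tom Dieck splitting theorem in equivariant motivic homotopy theory. arXiv:1910.11485.

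\bibitem{GPX} S.~P.~Glasby, C.~E.~Praeger and B.~Xia. `Norman involutions' and tensor products of unipotent Jordan blocks. arXiv:1711.06860.

\bibitem{HOV} J.~Heller, M.~Voineagu and P.~A.~{\O}stv{\ae}r. Equivariant cycles and cancellation for motivic cohomology. \emph{Doc. Math.} 20 (2015).

\bibitem{HOV1} J.~Heller, M.~Voineagu and P.~A.~{\O}stv{\ae}r. Topological comparison theorems for Bredon motivic cohomology. \emph{Trans. Amer. Math. Soc.} 371 (2019), 2875--2921.

\bibitem{HOV2} J.~Heller, M.~Voineagu and P.~A.~{\O}stv{\ae}r. Bredon motivic cohomology of the complex numbers. arXiv:2202.12366.

\bibitem{Nie} Z.~Nie. Karoubi's construction for motivic cohomology operations. \emph{Amer. J. Math.} 130 (2008).

\bibitem{Pos} L.~Positselski. Mixed Artin--Tate motives with finite coefficients. arXiv:1006.4343.

\bibitem{Ren} J.-C.~Renaud. The decomposition of products in the modular representation ring of a cyclic group of prime power order. \emph{J. Algebra} 58 (1979).

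\bibitem{Voe1} V.~Voevodsky. Reduced power operations in motivic cohomology. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 98 (2003), 1--57.

\bibitem{Voe2} V.~Voevodsky. Motivic cohomology with $\mathbb{Z}/2$-coefficients. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 98 (2003), 59--104.

\bibitem{Voi} M.~Voineagu. About Bredon motivic cohomology of a field. arXiv:1808.07680.

\end{thebibliography}

\end{document}
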